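\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\partial}
\newcommand{\Dom}{\operatorname{Dom}(\Delta)}

\begin{document}

\title[Schauder estimates by heat flow]{A heat flow proof of the Schauder estimate on products of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Schauder estimate of Guo--Song and de Borbon--Edwards for the Laplacian on a product of two dimensional cones and a Euclidean space. We estimate the heat semigroup of a single cone at time one, pass to the product by Fubini's theorem, and integrate in time.
\end{abstract}

\maketitle

\section{Introduction}

The linear theory of K\"ahler metrics with cone singularities rests on a Schauder estimate for the flat model. For a smooth divisor, the model is the product of one two dimensional cone with a Euclidean space, and the estimate is due to Donaldson \cite{Don}. Other proofs were given by Chen--Wang \cite{CW}, Guo--Song \cite{GS1} and Gui--Yin \cite{GY}.

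At a normal crossing the model has several cone factors. Guo--Song \cite{GS2} proved the estimate in this case. De Borbon--Edwards \cite{dBE} then obtained a pointwise version, which also controls the pure second derivatives in the cones of angle less than $\pi$. Both proofs approximate the solution on a sequence of shrinking balls, and both need a study of harmonic functions near the crossings. In this paper we prove the theorem of \cite{dBE} by an argument in which the singularities are examined only in dimension two.

\subsection{Main result}
We keep the notation of \cite{dBE}. Let $m\geq 3$, $1\leq n\leq m/2$ and $0<\beta_1,\dots,\beta_n<1$. Our space and its metric are
\[
X=C(S^1_{2\pi\beta_1})\times\dots\times C(S^1_{2\pi\beta_n})\times\R^{m-2n},
\qquad
g=\sum_{a=1}^n(dr_a^2+\beta_a^2r_a^2\,d\theta_a^2)+\sum_i ds_i^2 .
\]
Write $d$ for the distance, $B(x,\rho)$ for geodesic balls, and $B_\rho=B(0,\rho)$. The Laplacian is
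\[
\Delta=\sum_a\Delta_{\beta_a}+\sum_i\p_{s_i}^2,
\qquad
\Delta_\beta=\p_r^2+r^{-1}\p_r+\beta^{-2}r^{-2}\p_\theta^2 .
\]
The family $\mathcal D_2$ consists of the following operators:
\begin{itemize}
\item $\p_{s_i}\p_{s_j}$, \ $\p_{r_a}\p_{s_i}$, \ $r_a^{-1}\p_{\theta_a}\p_{s_i}$ \ and \ $\Delta_{\beta_a}$;
\item $\p_{r_a}\p_{r_b}$, \ $r_b^{-1}\p_{r_a}\p_{\theta_b}$ \ and \ $(r_ar_b)^{-1}\p_{\theta_a}\p_{\theta_b}$, for $a\neq b$;
\item the \emph{pure conical} operators $\p_{r_a}^2$, \ $r_a^{-1}\p_{r_a}\p_{\theta_a}$ \ and \ $r_a^{-2}\p_{\theta_a}^2$, for $\beta_a<1/2$.
\end{itemize}
They act on distributions on the complement of the null set $S=\bigcup_a\{r_a=0\}$. Let
\[
\mu=\min\Big(\{1\}\cup\{1/\beta_a-1:\beta_a\geq 1/2\}\cup\{1/\beta_a-2:\beta_a<1/2\}\Big),
\]
and set
\[
\|v\|_{B(x,\rho)}=\Big(\rho^{-m}\int_{B(x,\rho)}|v|^2\Big)^{1/2},
\qquad
|f|_{C^\alpha(x)}=\sup_{0<d(x,y)<1}\frac{|f(y)-f(x)|}{d(x,y)^\alpha}.
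\]

\begin{theorem}\label{main}
For $0<\alpha<\mu$ there is $C=C(\alpha,\beta_a,m)$ such that the following holds. Let $u\in W^{1,2}(B_2)$ solve $\Delta u=f$ weakly, where $f\in C^\alpha(B_2)$. Let $x\in B_1$ and $D\in\mathcal D_2$, and put
\[
M=|f(x)|+|f|_{C^\alpha(x)}+\|u\|_{L^2(B_2)} .
\]
Then there are $\tau\in\R$ and $K<\infty$ with $\|Du-\tau\|_{B(x,\rho)}\leq K\rho^\alpha$ for all $0<\rho<1$. Moreover, $|\tau|\leq CM$ and
\begin{equation}\label{mainest}
\|Du-\tau\|_{B(x,\rho)}\leq \frac{CM}{(1-\rho)^2}\,\rho^\alpha
\qquad\text{for all }0<\rho<1 .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{dBE}, with one necessary correction. The statement in the arXiv version of that paper omits the factor $(1-\rho)^{-2}$. This factor matters only as $\rho\to1$, when $B(x,\rho)$ can approach $\p B_2$. We show in Section \ref{radii} that the estimate is false without it, and that the exponent $2$ is optimal.

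\subsection{Sketch of proof of Theorem \ref{main}}
After subtracting a multiple of $r_1^2$ and cutting off, we have a function $w$ on $X$ such that $F=-\Delta w$ vanishes to order $\alpha$ at $x$. With $P_t=e^{t\Delta}$, we write
\[
Dw=\int_0^\infty DP_tF\,dt,\qquad \tau=\int_0^\infty DP_tF(x)\,dt .
\]
The operator $DP_t$, unlike $D\Delta^{-1}$, is a tensor product of operators on the factors of $X$. By scaling, it is therefore enough to estimate $P_1$ on a single cone or line. Near the vertex of a cone, $P_1F$ is an explicit series in the functions $r^{|k|/\beta+2j}e^{ik\theta}$, and $\mu$ is read off from the exponents. Away from the vertex, $P_tF$ solves the Euclidean heat equation. The resulting bounds control $Dw-\tau$ on $B(x,\rho)$, except for the contribution of $F|_{B(x,2\rho)}$ at times $t<\rho^2$. For that we use the inequality $\|D\,\cdot\,\|_{L^2}\leq\|\Delta\,\cdot\,\|_{L^2}$.

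\subsection{Radii close to $1$}\label{radii}
Suppose $m-2n\geq2$. Given $0<\rho<1$, let $k=(1-\rho)^{-1}$, and take the harmonic function $u=e^{k(s_1+is_2)}$ and $D=\p_{s_1}^2$. Let $x\in B_1$ be the point of the $s_1$-axis with $s_1=\rho$. The map $y\mapsto x+\rho y/2$ sends $B_2$ onto $B(x,\rho)$, and it lowers the coordinate $s_1$ by at most $2/k$. Since $|Du|=k^2|u|=k^2e^{ks_1}$, we get
\[
\|Du\|_{B(x,\rho)}\geq 2^{-m/2}e^{-2}\,(1-\rho)^{-2}\,\|u\|_{L^2(B_2)} .
\]
Taking real and imaginary parts, we see that the factor in \eqref{mainest} cannot be improved.

The factor disappears if there is more room. Suppose that the equation holds on $B_3$, and that $M$ is formed with $\|u\|_{L^2(B_3)}$ and the supremum over $d(x,y)<3/2$. Then Theorem \ref{main}, dilated by $3/2$, gives $|\tau|+K\leq CM$ on the whole range $0<\rho<1$.

\subsection{Comparison with other works}
Guo--Song \cite{GS2} approximate $g$ by smooth metrics of non-negative Ricci curvature and prove estimates of Cheng--Yau type for harmonic functions. De Borbon--Edwards \cite{dBE} classify the subquadratic harmonic functions on $X$ by Sturm--Liouville theory on its link. They then combine a compactness argument with an iteration over good and bad scales, during which the model cone changes. Their $L^2$-bound on the Hessian quotes the Lipschitz regularity of eigenfunctions on stratified spaces. None of these steps is needed here. Our tools are the spectral theorem, the Fourier and Laplace transforms, and the interior estimates for the Euclidean heat equation. On the other hand, our argument is tied to the product structure, and we do not treat the Dini and parabolic estimates of \cite{GS2}.

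The closest precedents concern one cone factor. Donaldson \cite{Don} writes the heat kernel of $C(S^1_{2\pi\beta})\times\R^{m-2}$ as a product, integrates in time, and expands the resulting Green's function in the same monomials that we use. Chen--Wang \cite{CW} estimate that heat kernel directly, using Bessel functions and contour integrals. What we add is an estimate on one cone, in a weighted $L^2$ form, which is easy to prove and passes to any product.

Several other ideas are borrowed. Deducing Schauder estimates from the smoothing of a semigroup is a standard method, see \cite{DL}. It was carried out factor by factor for degenerate diffusions on an orthant by Bass--Perkins \cite{BP} and Epstein--Mazzeo \cite{EM}. The series \eqref{series} is the classical Bessel formula for the heat kernel of a cone \cite{Car,Ch}, of which we include a proof. The Fourier transform in $\log r$ is Kondrat'ev's method \cite{Kon}, and \eqref{gaffney} is Gaffney's weighted energy inequality \cite{Gaf}. Pointwise estimates in the mean, proved by separating the near and far parts of the data, go back to Calder\'on--Zygmund \cite{CZ}.

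\subsection*{Organization}
Section \ref{L2} contains the $L^2$-bound (Proposition \ref{L2bound}) and a cut-off lemma. Section \ref{heat} contains the estimate for $DP_t$ (Proposition \ref{smoothing}). We combine them in Section \ref{proof}. Throughout, $C$ denotes constants that depend only on $\alpha$, $m$ and the $\beta_a$.

\section{$L^2$-theory}\label{L2}

\subsection{Preliminaries and notation}
The Cartesian coordinates $r_a\cos\theta_a$, $r_a\sin\theta_a$, $s_i$ identify $X$ with $\R^m$. In these coordinates $(\min_a\beta_a)^2g_{\R^m}\leq g\leq g_{\R^m}$, and the volume is a constant multiple of Lebesgue measure. So $W^{1,2}$ and $C^\mu$ are the usual spaces, where $C^\mu$ means Lipschitz if $\mu=1$. The equation $\Delta u=f$ holds weakly if $\int\langle\nabla u,\nabla\varphi\rangle=-\int f\varphi$ for all real compactly supported $\varphi\in W^{1,2}$. We allow complex valued functions when convenient.

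Let $\Dom$ be the space of $w\in W^{1,2}(X)$ whose weak Laplacian is in $L^2(X)$. On this domain $\Delta$ is the non-positive self-adjoint operator associated with the Dirichlet energy. By the spectral theorem, $P_t=e^{t\Delta}$ is a strongly continuous semigroup of contractions of $L^2$, it commutes with $\Delta$, and $\Delta P_t$ is bounded for $t>0$. Also, for $F\in L^2$,
\begin{equation}\label{ftc}
\int_0^TP_tF\,dt\in\Dom
\qquad\text{and}\qquad
\Delta\int_0^TP_tF\,dt=P_TF-F .
\end{equation}

Write $X=Y_1\times\dots\times Y_{m-n}$, where each \emph{factor} $Y_a$ is a two dimensional cone or a line. The definitions above apply to each factor as well. We denote by $\Delta_a$ and $\nabla_a$ the Laplacian and gradient along $Y_a$. On a cone of angle $2\pi\beta$, we attach to each $k\in\Z$ the number
\[
\nu=|k|/\beta .
\]

\subsection{Gaussians}
A \emph{Gaussian} on a cone, respectively on a line, is a function
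\[
\gamma_t=t^{-1-\nu}r^\nu e^{ik\theta}e^{-r^2/4t},
\qquad\text{respectively}\qquad
\gamma_t=t^{-1/2}e^{-(s-c)^2/4t},
\]
with $t>0$, $k\in\Z$ and $c\in\R$. Let $\mathcal G\subset L^2(X)$ be the linear span of the products of one Gaussian from each factor.

\begin{lemma}\label{gauss}
On each factor, the Gaussians span a dense subspace of $L^2$ and satisfy $P_{t'}\gamma_t=\gamma_{t+t'}$. On $X$, the semigroup acts on products of Gaussians factor by factor. The space $\mathcal G$ is dense in $L^2(X)$, and it is dense in $\Dom$ for the norm $\|w\|_{L^2}+\|\Delta w\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $F$ be orthogonal to all Gaussians on a cone. Its Fourier coefficients in $\theta$ satisfy $\int_0^\infty F_k(r)r^{\nu+1}e^{-\lambda r^2}dr=0$ for all $\lambda>0$, so they vanish by injectivity of the Laplace transform. On a line, orthogonality gives $F*e^{-s^2}=0$, so $F=0$. This proves density in $L^2$ on each factor, and hence on $X$.

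Direct computation gives $\p_t\gamma_t=\Delta\gamma_t$ away from the vertex. Since $\nu=0$ or $\nu>1$, the gradient of $\gamma_t$ is bounded. Integration by parts therefore leaves no boundary term at the vertex, and $\gamma_t\in\Dom$. Thus $t\mapsto\gamma_t$ is a $C^1$ curve in $L^2$ which lies in $\Dom$ and solves the heat equation. The same is true on $X$ of a product of such curves. Such solutions are determined by their initial values, which proves the claims about the semigroup.

Finally, let $w\in\Dom$ and choose $w_i\in\mathcal G$ tending to $w$ in $L^2$. Then $P_tw_i\in\mathcal G$. In the norm of $\Dom$ we have $P_tw_i\to P_tw$ as $i\to\infty$, and $P_tw\to w$ as $t\to0$.
\end{proof}

\subsection{Global $L^2$-bound on $Dw$}

\begin{proposition}\label{L2bound}
If $w\in\Dom$ and $D\in\mathcal D_2$, then $\|Dw\|_{L^2(X)}\leq\|\Delta w\|_{L^2(X)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{gauss} we may assume $w\in\mathcal G$. For $a\neq b$, one integration by parts in $Y_a$ and one in $Y_b$ give $\langle\Delta_aw,\Delta_bw\rangle_{L^2}=\|\nabla_a\nabla_bw\|_{L^2}^2$. Hence
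\[
\|\Delta w\|_{L^2}^2=\sum_a\|\Delta_aw\|_{L^2}^2+\sum_{a\neq b}\|\nabla_a\nabla_bw\|_{L^2}^2 .
\]
The vector fields $\p_r$, $r^{-1}\p_\theta$ and $\p_s$ have length at most $1$, so this settles every $D$ that is not pure conical.

For pure conical $D$, freeze the variables in the other factors. It is enough to show that $\|Dv\|_{L^2}\leq\|\Delta_\beta v\|_{L^2}$ when $v$ is a linear combination of Gaussians on a cone with $\beta<1/2$. Write $v=v(0)+rW$ and $\sigma=\log r$. On the cylinder with coordinates $(\sigma,\theta)$, the function $W$ and all its derivatives are $O(e^{-|\sigma|})$. Let $\widehat W(\xi,k)$ be its Fourier transform, and put $\zeta=1+i\xi$. Since $r\p_r(rW)=r(1+\p_\sigma)W$, the transform of $r\Delta_\beta v$ is $(\zeta^2-\nu^2)\widehat W$, and the transform of $rDv$ is
\[
\zeta(\zeta-1)\widehat W,\qquad ik\zeta\,\widehat W\qquad\text{or}\qquad -k^2\,\widehat W .
\]
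Now $\nu=0$ if $k=0$, and $\nu>2|k|$ otherwise. So $|1\pm\nu|\geq\max(1,|k|)$, and therefore
\[
|\zeta\pm\nu|\geq\max(|\zeta|,|\zeta-1|,|k|).
\]
Each of the three multipliers is thus bounded in modulus by $|\zeta^2-\nu^2|$. The area form is $\beta r^2\,d\sigma\,d\theta$, so Plancherel's theorem gives the claim.
\end{proof}

\subsection{Cutting off weak solutions}

\begin{lemma}\label{cutoff}
Let $\rho>0$, $0<\delta\leq1$ and $B'=B(x,\rho+\delta)$. Let $u\in W^{1,2}(B')$ be a real weak solution of $\Delta u=f\in L^2(B')$. Then there is a real $w\in\Dom$, equal to $u$ on $B(x,\rho)$, with
\[
\|\Delta w\|_{L^2(X)}\leq C\delta^{-2}\big(\|u\|_{L^2(B')}+\|f\|_{L^2(B')}\big).
\]
\end{lemma}

\begin{proof}
By mollification, choose $0\leq\eta_0\leq1$ equal to $1$ on $B(x,\rho+\delta/4)$ and to $0$ outside $B(x,\rho+\delta/2)$, with Cartesian derivatives $|\p^j\eta_0|\leq C\delta^{-j}$ for $j\leq2$. Fix a smooth $0\leq\chi\leq1$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\Phi:X\to X$ replace each $r_a$ by $r_a\chi(8nr_a/\delta)$. It moves points by at most $\delta/4$, and $|\p^j\Phi|\leq C\delta^{1-j}$ for $j=1,2$. So $\eta=\eta_0\circ\Phi$ equals $1$ on $B(x,\rho)$, has compact support in $B'$, and satisfies $|\p^j\eta|\leq C\delta^{-j}$ for $j\leq 2$. Where $r_a<\delta/(8n)$, it does not depend on $(r_a,\theta_a)$. Elsewhere, $|\Delta_a\eta|\leq C(|\p^2\eta|+|\p\eta|/r_a)$. Hence the weak Laplacian of $\eta$ is the pointwise one, and $|\Delta\eta|\leq C\delta^{-2}$.

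Take $w=\eta^2u$, so that
\[
\Delta w=\eta^2f+4\langle\nabla\eta,\eta\nabla u\rangle+u\,\Delta(\eta^2).
\]
Testing the equation with $\eta^2u$ gives $\int\eta^2|\nabla u|^2\leq2\int\eta^2|uf|+4\int u^2|\nabla\eta|^2$, which bounds the middle term as required.
\end{proof}

\section{The heat semigroup on products of cones}\label{heat}

Each $D\in\mathcal D_2$ is a product $L_1\cdots L_{m-n}$, where $L_a$ acts on $Y_a$ and is \emph{admissible} in the following sense. On a line, the admissible operators are $1$, $\p_s$ and $\p_s^2$. On a cone they are $1$, $\p_r$, $r^{-1}\p_\theta$, $\Delta_\beta$ and, if $\beta<1/2$, the pure conical operators.

\subsection{Monomials}
Fix a cone factor $Y=C(S^1_{2\pi\beta})$ and let $U=\{r\leq3\}\subset Y$. For $k\in\Z$ and integers $j\geq0$, define the monomial
\[
\phi_{k,j}=r^qe^{ik\theta},\qquad q=\nu+2j .
\]
The next lemma accounts for the value of $\mu$.

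\begin{lemma}\label{monomials}
If $L$ is admissible, then $\|L\phi_{k,j}\|_{C^\mu(U)}\leq C4^q$.
\end{lemma}

\begin{proof}
We have $L\phi_{k,j}=c\,r^pe^{ik\theta}$, where $p$ is $q$ minus the order of $L$, and $|c|\leq(1+q)^2$. We claim that either this function is constant or $p\geq\mu$.
\begin{itemize}
\item Every monomial other than $1$ has $q\geq\min(2,1/\beta)\geq1+\mu$. This proves the claim for $L$ of order at most one.
\item $\Delta_\beta\phi_{k,j}$ is zero if $j=0$, and is a multiple of $\phi_{k,j-1}$ otherwise.
\item If $\beta<1/2$, every monomial other than $1$ and $r^2$ has $q\geq\min(4,1/\beta)\geq2+\mu$. The pure conical operators send $1$ and $r^2$ to constants.
\end{itemize}
For $p\geq\mu$, the function $r^pe^{ik\theta}$ is the $C^\mu$ map $re^{i\theta}\mapsto r^\mu e^{i\theta}$ followed by the map $re^{i\theta}\mapsto r^{p/\mu}e^{ik\theta}$. The latter has Lipschitz constant at most $p/\mu+|k|$ on the unit disc. Dilating by $3$, we obtain $\|L\phi_{k,j}\|_{C^\mu(U)}\leq C(1+q)^33^q\leq C4^q$.
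\end{proof}

\subsection{Expansion at the vertex}

\begin{lemma}\label{vertex}
If $L$ is admissible and $F\in L^2(Y)$, then
\[
\|LP_1F\|_{C^\mu(U)}\leq C\|e^{-r}F\|_{L^2(Y)} .
\]
\end{lemma}

\begin{proof}
Let $\psi_{k,j}=e^{-r^2/4}\phi_{k,j}$. We will show that, on $U$,
\begin{equation}\label{series}
P_1F=\sum_{k,j}c_{k,j}\,\psi_{k,j},
\qquad
c_{k,j}=\frac{\langle F,\psi_{k,j}\rangle_{L^2(Y)}}{4^{q+1}\pi\beta\;j!\,\Gamma(\nu+j+1)} .
\end{equation}
We first estimate the series. Since $\psi_{k,j}=\sum_{l\geq0}\frac{(-1/4)^l}{l!}\phi_{k,j+l}$, Lemma \ref{monomials} gives $\|L\psi_{k,j}\|_{C^\mu(U)}\leq C4^q$. For $b\geq0$ we have $\Gamma(b+1)\geq\int_{2r}^\infty s^be^{-s}ds\geq(2r)^be^{-2r}$. Hence $j!\,\Gamma(\nu+j+1)\geq(2r)^qe^{-4r}$ for every $r>0$, and
\[
|c_{k,j}|\leq C8^{-q}\int_Y|F|\,e^{4r-r^2/4}\leq C8^{-q}\|e^{-r}F\|_{L^2} .
\]
As $\sum_{k,j}2^{-q}<\infty$, the series $\sum c_{k,j}L\psi_{k,j}$ converges in $C^\mu(U)$, and its norm is at most $C\|e^{-r}F\|_{L^2}$.

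It remains to prove \eqref{series}. By the case $L=1$, both sides are continuous in $F$ as maps from $L^2(Y)$ to $L^2(U)$. By Lemma \ref{gauss} we may therefore take $F=\gamma_t$, a Gaussian of frequency $k$. Only that frequency contributes, and
\[
\langle\gamma_t,\psi_{k,j}\rangle
=\frac{2\pi\beta}{t^{1+\nu}}\int_0^\infty r^{2\nu+2j+1}e^{-\frac{1+t}{4t}r^2}dr
=\frac{\pi\beta\,\Gamma(\nu+j+1)}{t^{1+\nu}}\Big(\frac{4t}{1+t}\Big)^{\nu+j+1}.
\]
So the series equals
\[
(1+t)^{-1-\nu}r^\nu e^{ik\theta}e^{-r^2/4}\sum_{j\geq0}\frac1{j!}\Big(\frac{tr^2}{4(1+t)}\Big)^j=\gamma_{t+1}=P_1\gamma_t .\qedhere
\]
\end{proof}

\subsection{The estimate on the product}
For $F\in L^2(X)$, $x\in X$ and $t>0$, set
\[
N_t(F,x)=\Big(t^{-m/2}\int_Xe^{-2d(x,y)/\sqrt t}\,|F(y)|^2\,dy\Big)^{1/2}.
\]

\begin{proposition}\label{smoothing}
Let $D\in\mathcal D_2$ and $F\in L^2(X)$. Then $DP_tF$ extends to a continuous function on $X$, and whenever $d(x,z)\leq\sqrt t$ we have
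\begin{align}
|DP_tF(z)|&\leq Ct^{-1}N_t(F,x),\label{size}\\
|DP_tF(z)-DP_tF(x)|&\leq Ct^{-1-\mu/2}\,d(x,z)^\mu\,N_t(F,x).\label{holder}
\end{align}
\end{proposition}

\begin{proof}
Both $\Delta$ and $D$ are homogeneous of degree $-2$ under the dilations $(r_a,\theta_a,s_i)\mapsto(\lambda r_a,\theta_a,\lambda s_i)$, so we may assume $t=1$.

\emph{Step 1: one factor.} Let $L$ be admissible on a factor $Y$, let $x\in Y$, and put $\omega=e^{-d(x,\cdot)}$. We claim that, for $F\in L^2(Y)$ and $d(x,z)\leq1$,
\begin{equation}\label{onefactor}
|LP_1F(z)|\leq C\|\omega F\|_{L^2},
\qquad
|LP_1F(z)-LP_1F(x)|\leq Cd(x,z)^\mu\|\omega F\|_{L^2}.
\end{equation}
If $Y$ is a cone and $r(x)\leq2$, this follows from Lemma \ref{vertex}, because $z\in U$ and $e^{-r}\leq e^2\omega$.

Otherwise $Y$ is a line, or $r\geq1$ on the closed ball $\overline B(x,1)$. Take $F$ real and let $v=P_tF$. Since $|\nabla\omega|\leq\omega$,
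\begin{equation}\label{gaffney}
\frac d{dt}\int\omega^2v^2=-2\int\omega^2|\nabla v|^2-4\int\omega v\langle\nabla\omega,\nabla v\rangle\leq2\int\omega^2v^2 ,
\end{equation}
and so $\|\omega P_tF\|_{L^2}\leq e^t\|\omega F\|_{L^2}$. There is $0<\epsilon\leq1$, depending only on $Y$, such that $B(z,\epsilon)$ is isometric to a Euclidean ball for every $z\in\overline B(x,1)$. On $B(z,\epsilon)\times(0,2)$ the function $v$ solves the Euclidean heat equation, and its $L^2$-norm there is at most $C\|\omega F\|_{L^2}$. The interior estimates for that equation \cite[\S2.3.3]{Ev} bound the derivatives of $v$ of order at most three at $(z,1)$ by a constant times this norm. In Euclidean coordinates on $B(z,\epsilon)$, the coefficients of $L$ and their first derivatives at $z$ are bounded, uniformly for $r(z)\geq1$. Hence
\[
|LP_1F|+|\nabla LP_1F|\leq C\|\omega F\|_{L^2}\qquad\text{on }\overline B(x,1),
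\]
which gives \eqref{onefactor} since $\mu\leq1$.

\emph{Step 2: the product.} Write $D=L_1\cdots L_{m-n}$, and let $x=(x_a)$ and $z=(z_a)$ satisfy $d(x,z)\leq1$. By \eqref{onefactor} and the Riesz representation theorem, there are kernels $h_a$ with $L_aP_1F(z_a)=\int_{Y_a}h_a(z_a,y)F(y)\,dy$. By duality, \eqref{onefactor} says that
\begin{align*}
\big\|e^{d(x_a,\cdot)}h_a(z_a,\cdot)\big\|_{L^2(Y_a)}&\leq C,\\
\big\|e^{d(x_a,\cdot)}\big(h_a(z_a,\cdot)-h_a(x_a,\cdot)\big)\big\|_{L^2(Y_a)}&\leq Cd(x_a,z_a)^\mu .
\end{align*}
Let $H(z,y)=\prod_ah_a(z_a,y_a)$. Since $d(x,y)\leq\sum_ad(x_a,y_a)$, Fubini's theorem gives
\[
\big\|e^{d(x,\cdot)}H(z,\cdot)\big\|_{L^2(X)}\leq C,
\qquad
\big\|e^{d(x,\cdot)}\big(H(z,\cdot)-H(x,\cdot)\big)\big\|_{L^2(X)}\leq Cd(x,z)^\mu ,
\]
where for the second bound we change $z_a$ to $x_a$ one factor at a time. By Lemma \ref{gauss}, the identity $DP_1F(z)=\int_XH(z,y)F(y)\,dy$ holds for $F\in\mathcal G$. Both sides are continuous in $F$ as maps from $L^2(X)$ to distributions on $X\setminus S$, so it holds for all $F\in L^2(X)$. The Cauchy--Schwarz inequality now gives \eqref{size} and \eqref{holder}.
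\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proposition}[Global estimate]\label{global}
Let $0<\alpha<\mu$, $D\in\mathcal D_2$ and $x\in X$. Let $w\in\Dom$ be real, and suppose that $F=-\Delta w$ satisfies
\[
\|F\|_{L^2(X)}\leq1
\qquad\text{and}\qquad
\|F\|_{B(x,\rho)}\leq\rho^\alpha\quad\text{for all }\rho>0 .
\]
Then there is $\tau\in\R$ with $|\tau|\leq C$ and $\|Dw-\tau\|_{B(x,\rho)}\leq C\rho^\alpha$ for all $\rho>0$.
\end{proposition}

\begin{proof}
Summing over the shells $(l-1)\sqrt t\leq d(x,y)<l\sqrt t$, we find
\begin{equation}\label{shells}
t^{-m/2}\int_Xe^{-d(x,y)/\sqrt t}F(y)^2\,dy\leq t^\alpha\sum_{l\geq1}e^{1-l}\,l^{m+2\alpha}\leq Ct^\alpha .
\end{equation}
In particular $N_t(F,x)\leq Ct^{\alpha/2}$. So \eqref{size} gives
\begin{equation}\label{two}
|DP_tF(x)|\leq Ct^{\alpha/2-1},
\qquad
\sup_X|DP_tG|\leq Ct^{-1-m/4}\|G\|_{L^2}\quad\text{for all }G\in L^2 .
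\end{equation}
We use the first bound for $t\leq1$ and the second for $t\geq1$. They show that
\[
\tau=\int_0^\infty DP_tF(x)\,dt
\]
converges absolutely and that $|\tau|\leq C$.

Fix $\rho>0$. Let $F_1$ equal $F$ on $B(x,2\rho)$ and zero elsewhere, let $F_2=F-F_1$, and put $w_1=\int_0^{\rho^2}P_tF_1\,dt$. For $T>\rho^2$ we have
\[
w-P_Tw=\int_0^TP_tF\,dt=w_1+\int_0^{\rho^2}P_tF_2\,dt+\int_{\rho^2}^TP_tF\,dt .
\]
Apply $D$ and let $T\to\infty$. By \eqref{two}, $DP_Tw\to0$ uniformly. Hence, on $B(x,\rho)\setminus S$,
\begin{equation}\label{split}
Dw-\tau=Dw_1+\int_0^{\rho^2}\big(DP_tF_2-DP_tF(x)\big)\,dt+\int_{\rho^2}^\infty\big(DP_tF-DP_tF(x)\big)\,dt .
\end{equation}
The bounds below on the integrands are uniform on $B(x,\rho)$ and integrable in $t$, which justifies taking $D$ under the integrals. We estimate the three terms in turn.

By Proposition \ref{L2bound} and \eqref{ftc},
\[
\|Dw_1\|_{L^2}\leq\|P_{\rho^2}F_1-F_1\|_{L^2}\leq2\|F_1\|_{L^2}\leq2(2\rho)^{m/2+\alpha},
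\]
so $\|Dw_1\|_{B(x,\rho)}\leq C\rho^\alpha$.

If $z\in B(x,\rho)$ and $F_2(y)\neq0$, then $2d(z,y)\geq d(x,y)$. So \eqref{shells} gives $N_t(F_2,z)\leq Ct^{\alpha/2}$. By \eqref{size}, centered at $z$, and by \eqref{two}, the second term of \eqref{split} is bounded by
\[
C\int_0^{\rho^2}t^{\alpha/2-1}\,dt\leq C\rho^\alpha .
\]

For $t\geq\rho^2$, the estimate \eqref{holder} applies to every $z\in B(x,\rho)$. Since $\alpha<\mu$, the third term is bounded by
\[
C\rho^\mu\int_{\rho^2}^\infty t^{(\alpha-\mu)/2-1}\,dt\leq C\rho^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{dBE}, we replace $u$ by $u-f(x)r_1^2/4$. This replaces $f$ by $f-f(x)$, changes $Du$ by a constant of size at most $|f(x)|$, and increases $M$ by at most a factor $C$. So we may assume that $|f(y)|\leq Md(x,y)^\alpha$ on $B(x,1)\subset B_2$.

Lemma \ref{cutoff}, with $\rho=\delta=1/2$, gives $w\in\Dom$ equal to $u$ on $B(x,1/2)$, with $\|\Delta w\|_{L^2}\leq CM$. We have $\|\Delta w\|_{B(x,\rho)}\leq CM\rho^\alpha$ for all $\rho>0$. Indeed, $\Delta w=f$ on $B(x,\rho)$ if $\rho\leq1/2$, and the $L^2$-bound suffices if $\rho>1/2$. By linearity, Proposition \ref{global} gives $\tau$ with $|\tau|\leq CM$ and
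\[
\|Du-\tau\|_{B(x,\rho)}\leq CM\rho^\alpha\qquad\text{for }0<\rho\leq1/2 .
\]

For $1/2<\rho<1$, Lemma \ref{cutoff} with $\delta=1-\rho$ and Proposition \ref{L2bound} give $\|Du\|_{L^2(B(x,\rho))}\leq CM(1-\rho)^{-2}$. Together with $|\tau|\leq CM$, this completes the proof of \eqref{mainest}. The same two results, with $\rho=1$ and $\delta=1-d(0,x)$, show that $Du\in L^2(B(x,1))$. Hence $K=\sup_{0<\rho<1}\rho^{-\alpha}\|Du-\tau\|_{B(x,\rho)}$ is finite.
\end{proof}

\end{document}
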